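\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\out}{\mathrm{Out}(F_r)}
\newcommand{\uos}{\overline{\mathrm{CV}}}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\smgp}{\langle\mathrm{supp}(\mu)\rangle_+}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[Triangularity from North--South dynamics]{Random outer automorphisms of free groups:\\ Triangularity from North--South dynamics}
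\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F65, Secondary 20E36, 60B15}
\keywords{Free group, random walk, Outer space, train track map, ideal Whitehead graph}

\begin{abstract}
We give a short proof of the theorem of Kapovich, Maher, Pfaff, and Taylor that a random element of $\out$ is fully irreducible, ageometric, and triangular. The proof uses North--South dynamics on compactified Outer space and standard train track theory, and it needs no moment condition. We also correct a misplaced inverse in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

A long random product of outer automorphisms of the free group $F_r$ is typically fully irreducible \cite{Riv}, just as a long random product of mapping classes is typically pseudo-Anosov. One then wants to know its singularity structure. For mapping classes, Gadre and Maher \cite{GM} showed that the principal stratum is the typical one.

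For a nongeometric fully irreducible $\vphi\in\out$, the singularity structure is recorded by the \emph{ideal Whitehead graph} $IW(\vphi)$ of Handel and Mosher \cite{HM}. Its components correspond to the orbits of branch points of the attracting tree $T_+^\vphi$, and the vertices of a component correspond to the directions at such a point. One calls $\vphi$ \emph{ageometric} when the tree $T_+^\vphi$ is nongeometric. An ageometric fully irreducible $\vphi$ is \emph{triangular} if every component of $IW(\vphi)$ is a triangle. The number $t(\vphi)$ of triangles then lies between $1$ and $2r-3$, and $\vphi$ is \emph{principal} if $t(\vphi)=2r-3$. Kapovich, Maher, Pfaff, and Taylor \cite{KMPT} discovered that random outer automorphisms are triangular. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main results}
Let $\mu$ be a probability distribution on $\out$. We write $w_n$ for the product of $n$ independent $\mu$-distributed steps, and $\smgp$ for the semigroup generated by the support.

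\begin{thmA}
Let $r\ge 3$, let $\mu$ be a probability distribution on $\out$ whose support lies in no virtually cyclic subgroup, and let $\vphi\in\out$ be triangular (for instance, principal).
\begin{enumerate}
\item If $\vphi\in\smgp$, then with probability tending to $1$ as $n\to\infty$ the element $w_n$ is a triangular fully irreducible outer automorphism, and $t(w_n)\le t(\vphi)$.
\item If $\vphi^{-1}\in\smgp$, then the same holds for $w_n^{-1}$.
\end{enumerate}
\end{thmA}

In \cite{KMPT}, the element $\vphi$ is principal, and $\mu$ is nonelementary with bounded support for the action on the free factor graph $\FF$. Nonelementary means that $\smgp$ contains two independent loxodromics, which no virtually cyclic group does. So Theorem~A applies to all of these measures, and it yields the consequences for trees.

\begin{corB}
Let $\mu$ be as in Theorem~A. If $\smgp$ contains a triangular element, then with probability tending to $1$ the attracting tree of $w_n$ is nongeometric and all of its branch points are trivalent. If $\smgp$ contains the inverse of a triangular element, the same holds for the repelling tree.
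\end{corB}

One discrepancy must be pointed out. The main theorem of \cite{KMPT}, as stated in the arXiv version, pairs the hypothesis $\vphi^{-1}\in\smgp$ of (2) with the conclusion about $w_n$ of (1). This makes no difference when $\smgp$ is a group, and it does not affect the corollary there that treats $w_n$ and $w_n^{-1}$ together. In general, however, that pairing is false.

\begin{propC}
There is a finitely supported nonelementary $\mu$ on $\mathrm{Out}(F_3)$ such that $\smgp$ contains the inverse of a principal outer automorphism but contains no triangular element.
\end{propC}

The slip is one of orientation. The proof in \cite{KMPT} notes that, for the left action, the folding axis of $\vphi$ is a directed axis of $\vphi^{-1}$, but it does not make the same reversal for $w_n$. Once this is done, its conclusion concerns $w_n^{-1}$, as in Theorem~A(2).

\subsection{Key ingredients}
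The proof in \cite{KMPT} matches the axis of $w_n$ with a principal axis in $\FF$. It lifts the match to Outer space by a bounded geodesic image theorem built on \cite{DH}, sharpens it by the lone axis property, and then applies the stability theorem of Algom-Kfir, Kapovich, and Pfaff \cite{AKP}. Choi \cite{Choi} later relaxed the moment condition and obtained an exponential rate, taking the stability statement of \cite{KMPT} as an input.

We use none of these results. Neither $\FF$ nor geodesics in Outer space appear in the proof of Theorem~A. Instead we fix a single train track map $g\colon\G\to\G$ for a power of $\vphi$, renamed $\vphi$, and argue in three steps.
\begin{itemize}
\item With high probability, $w_n$ is conjugate to $\vphi\theta$, where $\theta$ moves $\G$ close to $T_+^\vphi$ and $\theta^{-1}$ moves $\G$ close to $T_-^\vphi$. This is a counting argument (\S\ref{s:walk}).
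\item If $\theta$ is represented by a map $f\colon \G\to\G$ that preserves legal paths, then $\vphi\theta$ is triangular. This is read off from the train track map $g\circ f$ (\S\ref{s:legal}).
\item Every $\theta$ as in the first step has such a representative. Closeness to $T_+^\vphi$ gives a map that does not fold legal paths, and closeness to $T_-^\vphi$ makes their images legal (\S\ref{s:poles}).
\end{itemize}

The second step adapts the legalizing maps and long turns of Coulbois and Lustig \cite{CL}; related mechanisms operate in \cite{AKP,KMPT2}. The first step resamples a few increments from a finite set in general position, which is a rudimentary form of the use of Schottky sets in Gou\"ezel's work \cite{Gou}. Lemma~\ref{l:backward}, in the third step, is motivated by Kapovich and Lustig's description of the dual lamination of $T_-^\vphi$ \cite{KL2}, although we prove it directly. All results quoted in the proof of Theorem~A are stated in \S\ref{s:background}.

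\subsection{Further questions}
Apply Theorem~A to a triangular element of $\smgp$ with the least possible number $t_\mu$ of triangles. Since $w_n\in\smgp$, we get $t(w_n)=t_\mu$ with probability tending to $1$. Hence the probability that $w_n$ is principal tends to $0$ or to $1$, whereas an intermediate value was anticipated in \cite[\S1.3]{KMPT}. We do not determine $t_\mu$ when $\smgp=\out$, and our argument gives no rate of convergence.

\section{Random walks and North--South dynamics}\label{s:walk}

Let a countable group $G$ act on the right, by homeomorphisms, on a compact metrizable space $X$. An element $\vphi\in G$ has \emph{North--South dynamics} with \emph{poles} $x_+\ne x_-$ if it fixes both points and, for all neighborhoods $U_\pm$ and $V_\pm$ of $x_\pm$ and all sufficiently large $N$,
\begin{equation}\label{e:ns}
(X\setminus V_-)\,\vphi^N\subseteq U_+\qquad\text{and}\qquad (X\setminus V_+)\,\vphi^{-N}\subseteq U_-.
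\end{equation}
The poles are then the only periodic points of $\vphi$.

\begin{prop}\label{p:walk}
Let $\mu$ be a probability distribution on $G$. Suppose that $\smgp$ contains an element $\vphi$ with North--South dynamics and an element $\psi$ with $\{x_+,x_-\}\psi\cap\{x_+,x_-\}=\emptyset$. Fix $o\in X$ and neighborhoods $U_\pm$ of $x_\pm$. Then, with probability tending to $1$, the element $w_n$ is conjugate to $\vphi\theta$ for some $\theta\in G$ with $o\theta\in U_+$ and $o\theta^{-1}\in U_-$.
\end{prop}

\begin{proof}
Fix $K\ge1$ and put $s_i=\vphi^i\psi\vphi^{K-i}$ for $1\le i\le K$. Neither $x_+\psi$ nor $x_-\psi^{-1}$ is a pole. So the $K$ points $x_+s_i=x_+\psi\vphi^{K-i}$ are distinct, and so are the $K$ points $x_-s_i^{-1}=x_-\psi^{-1}\vphi^{-i}$. Choose neighborhoods $V_\pm$ of $x_\pm$ such that the sets $V_+s_i$ are pairwise disjoint and the sets $V_-s_i^{-1}$ are pairwise disjoint. Then choose $N$ satisfying \eqref{e:ns}.

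Spell $\vphi$ and $\psi$ as words in $\mathrm{supp}(\mu)$, and let $W_{ij}$ be the resulting spelling of $s_i\vphi^{2N+1}s_j$. These $K^2$ words are distinct, because the $s_i$ are distinct and their spellings have equal length. They are rearrangements of one another, so they have the same length $L$ and the same probability $p>0$ of occurring as $L$ given consecutive steps.

Cut the steps of the walk into consecutive blocks of length $L$. With probability $1-(1-K^2p)^{\lfloor n/L\rfloor}$, some block among the first $n$ steps is one of the $W_{ij}$. Condition on the position of the first such block and on all steps outside it. Then $(i,j)$ is uniformly distributed and $w_n=u\,s_i\vphi^{2N+1}s_j\,v$, with $u$ and $v$ fixed. Thus $w_n$ is conjugate to $\vphi\theta$, where
\[
\theta=\vphi^N s_j\,vu\,s_i\vphi^N.
\]
By \eqref{e:ns}, we have $o\theta\in U_+$ unless $o\vphi^Ns_jvu\in V_-s_i^{-1}$. For each $j$, this exception occurs for at most one $i$. Likewise $o\theta^{-1}\in U_-$ unless $o\vphi^{-N}s_i^{-1}(vu)^{-1}\in V_+s_j$, and for each $i$ this occurs for at most one $j$. The conclusion therefore fails with probability at most $(1-K^2p)^{\lfloor n/L\rfloor}+2/K$. Let $n\to\infty$, and then $K\to\infty$.
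\end{proof}

\section{Train track maps, ideal Whitehead graphs, and Outer space}\label{s:background}

\subsection{Train track maps}
Let $\G$ be a finite marked graph with no vertices of valence one. A path is \emph{tight} if it is immersed; its endpoints need not be vertices. A \emph{circuit} is an immersed loop, and we identify nontrivial conjugacy classes of $F_r$ with circuits. We write $f_\#(\sigma)$ for the tightening of $f(\sigma)$ rel endpoints.

A homotopy equivalence $g\colon\G\to\G$ sending vertices to vertices is a \emph{train track map} if every $g^k$ immerses every edge. It induces a map $Dg$ on \emph{directions}, that is, on oriented edges viewed at their initial vertices. Two directions at a vertex lie in the same \emph{gate} if some power of $Dg$ identifies them. A \emph{turn} is a pair of directions at a vertex. It is \emph{legal} if they lie in different gates, and it is \emph{taken} if some $g^k(e)$ crosses it. Taken turns are legal. We write $\iota(\sigma)$ for the number of illegal turns along a tight path or circuit $\sigma$, and call $\sigma$ \emph{legal} if $\iota(\sigma)=0$. The map $g$ sends legal paths to legal paths.

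A segment of the universal cover $\tG$ that is covered by $m$ legal segments has at most $m-1$ illegal turns. So tightening a concatenation of $m$ legal paths leaves at most $m-1$ illegal turns, and at most $m$ in the case of a loop. In particular, a map that preserves legal paths does not increase $\iota$.

If the transition matrix of $g$ is primitive, with leading eigenvalue $\lambda>1$, then $\G$ has an \emph{eigenmetric} in which $g$ multiplies the length of each edge by $\lambda$. As usual, we parametrize $g$ to stretch edges uniformly. We scale so that all edges have length at least $1$. A \emph{periodic Nielsen path} (PNP) is a nontrivial tight path $\rho$ with $g^k_\#(\rho)=\rho$ for some $k\ge1$.

\subsection{Whitehead graphs}
The \emph{local Whitehead graph} $LW(g,v)$ has the directions at $v$ as its vertices and the taken turns at $v$ as its edges. The \emph{stable Whitehead graph} $SW(g,v)$ is the subgraph spanned by the periodic directions. A vertex with at least three periodic directions is \emph{principal}.

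\begin{itemize}
\item[(F1)] A fully irreducible outer automorphism has an irreducible train track representative \cite{BH}. Any such representative has a primitive transition matrix and connected local Whitehead graphs \cite{BFH,Kap}. In particular, each vertex has at least two gates.
\item[(F2)] A fully irreducible $\vphi$ is ageometric if and only if some positive power has an irreducible train track representative $g$ without PNPs \cite[Theorem 3.2]{BF1}. In that case $IW(\vphi)$ is the disjoint union of the $SW(g,v)$ over the principal vertices $v$. This graph is nonempty and is unchanged by conjugating $\vphi$ or taking positive powers \cite{GJLL,HM}.
\item[(F3)] (Full irreducibility criterion \cite[Proposition 4.1]{Pfa}.) A train track map with a primitive transition matrix, connected local Whitehead graphs, and no PNPs represents a fully irreducible outer automorphism.
\end{itemize}

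\subsection{Compactified Outer space}
The compact metrizable space $\uos$ consists of the projective classes $[T]$ of minimal very small $F_r$-trees, topologized by the translation length functions $\|\cdot\|_T$. The group $\out$ acts on the right, by $\|c\|_{T\theta}=\|\theta(c)\|_T$.

\begin{itemize}
\item[(F4)] A fully irreducible $\vphi$ acts on $\uos$ with North--South dynamics \cite{LL}. Its poles are $[T_+^\vphi]$ and $[T_-^\vphi]=[T_+^{\vphi^{-1}}]$, and each has virtually cyclic stabilizer \cite{BFH,KL1}.
\item[(F5)] Let $g$ be an irreducible train track representative of $\vphi$, with a lift $\tilde g$ to $\tG$. There is an equivariant map $g_\infty\colon\tG\to T_+^\vphi$ with
\[
d(g_\infty x,g_\infty y)=\lim_{k\to\infty}\lambda^{-k}d(\tilde g^kx,\tilde g^ky),
\]
and $\|\vphi(c)\|_{T_+^\vphi}=\lambda\|c\|_{T_+^\vphi}$ \cite{GJLL}. Thus $g_\infty$ is isometric on legal paths and identifies initial segments of the edges in each gate. It identifies $x$ and $y$ if and only if it identifies $\tilde gx$ and $\tilde gy$.
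\item[(F6)] (Bounded cancellation \cite[Lemma 3.1]{BFH}.) Let $T$ be very small, and let $q\colon\tG\to T$ be equivariant and linear on edges. Then $q([x,y])$ lies within distance $\Lip(q)\vol(\G)$ of $[qx,qy]$, for all $x,y\in\tG$.
\item[(F7)] (Approximation of points \cite{Pau}.) Let $T_i$ and $T$ be minimal very small trees with $\|\cdot\|_{T_i}\to\|\cdot\|_T$. Let $Z$ be a free $F_r$-set with finitely many orbits, and let $p\colon Z\to T$ be equivariant. Then there are equivariant maps $p_i\colon Z\to T_i$ with $d(p_iz,p_iz')\to d(pz,pz')$ for all $z,z'\in Z$.
\end{itemize}

\section{Legal maps and triangular automorphisms}\label{s:legal}

In this section and the next, $\vphi$ is triangular and $T_\pm=T_\pm^\vphi$. After passing to a power, we represent $\vphi$ by an irreducible train track map $g\colon\G\to\G$ without PNPs. Gates, legality, and $\iota$ refer to $g$.

\subsection{Removing illegal turns}
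A \emph{fork} is a pair $(\alpha,\beta)$ of legal rays in $\tG$ that leave a vertex in different directions. It is legal or illegal according to the turn between these directions. Its \emph{successor} is the fork obtained from $(\tilde g\alpha,\tilde g\beta)$ by erasing the common initial segment, which is finite since $\tilde g$ is a quasi-isometry. The successor of a legal fork is legal.

\begin{lem}[cf.\ \cite{CL}]\label{l:legalize}
There is $N\ge1$ such that $\iota(g^N_\#(\sigma))<\iota(\sigma)$ for every tight path $\sigma$ that is not legal.
\end{lem}

\begin{proof}
Define the \emph{core} of a fork $(\alpha,\beta)$ to be the path $\bar\alpha_0\beta_0$, where $\alpha_0$ and $\beta_0$ are the longest initial segments with the same $g_\infty$-image. By (F5), an illegal fork has a nontrivial core, and $\tilde g_\#$ carries the core of a fork to the core of its successor. By (F6), the segments $\alpha_0$ and $\beta_0$ have length at most $\vol(\G)$. The core is therefore determined by a bounded number of edges of $\alpha$ and $\beta$, and cores project to only finitely many paths in $\G$. Let $N$ be the number of these paths.

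If the $N$th successor of a fork were illegal, we would have $N+1$ consecutive nontrivial cores. Two of them would have the same projection, which would be a PNP. Hence the $N$th successor is legal, and so every segment in $\tilde g^N\alpha\cup\tilde g^N\beta$ is legal.

Now let $\iota(\sigma)=m\ge1$. A lift of $\sigma$ consists of $m+1$ legal segments. The first two extend to a fork, since each vertex has at least two gates. So a lift of $g^N_\#(\sigma)$ is covered by $m$ legal segments.
\end{proof}

\begin{conv}\label{c:power}
Using Lemma~\ref{l:legalize} and (F1), we pass to a further power of $\vphi$ and $g$ so that:
\begin{itemize}
\item[(G1)] $g_\#$ strictly decreases $\iota$ on every tight path that is not legal;
\item[(G2)] for each edge $e$, the path $g(e)$ crosses every edge and every taken turn;
\item[(G3)] every direction in the image of $Dg$ is fixed by $Dg$.
\end{itemize}
At a principal vertex $v$, the map $Dg$ now retracts the connected graph $LW(g,v)$ onto $SW(g,v)$. So $SW(g,v)$ is a single component of $IW(\vphi)$. Also, distinct gates at any vertex $u$ are sent to distinct fixed directions at $g(u)$. Since $\vphi$ is triangular, it follows that:
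\begin{itemize}
\item[(G4)] there are $t(\vphi)\ge1$ principal vertices, $SW(g,v)$ is a triangle at each of them, and every vertex of $\G$ has two or three gates.
\end{itemize}
\end{conv}

\subsection{Legal maps}

\begin{df}
A \emph{legal map} is a homotopy equivalence $f\colon\G\to\G$ that sends vertices to vertices and immerses every legal path onto a legal path.
\end{df}

\begin{prop}\label{p:triangular}
If $\theta\in\out$ is represented by a legal map $f$, then $\vphi\theta$ is a triangular fully irreducible outer automorphism, and $t(\vphi\theta)\le t(\vphi)$.
\end{prop}

\begin{proof}
The map $h=g\circ f$ represents $\vphi\theta$. It is a legal map, hence a train track map. By (G2), each $h(e)$ crosses every edge and every turn taken by $g$. So the transition matrix of $h$ is positive, and each $LW(h,v)$ contains $LW(g,v)$ and is connected.

Since $f_\#$ does not increase $\iota$, property (G1) forces any PNP of $h$ to be legal. But $h$ immerses legal paths and lengthens them in its eigenmetric. So $h$ has no PNPs, and $\vphi\theta$ is fully irreducible and ageometric by (F3) and (F2).

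An $h$-periodic direction lies in the image of $Dg$, so it is fixed by $Dg$. By (G4), a principal vertex $v$ of $h$ is therefore a principal vertex of $g$, with the same three periodic directions. The three turns between them are taken by $g$, and hence by $h$. Thus $SW(h,v)$ is a triangle, and (F2) completes the proof.
\end{proof}

The next lemma lets us test whether a map is legal on finitely many conjugacy classes.

\begin{lem}\label{l:circuit}
Every legal edge path lies in a legal circuit.
\end{lem}

\begin{proof}
Let $d_1,d_2,d_3$ be the fixed directions at a principal vertex, and let $e$ be any oriented edge. The legal path $g^2(e)$ consists of at least three blocks of the form $g(e')$, and the second block contains $e$ or $\bar e$. Reading $g^2(e)$ forwards or backwards, we find a legal path that starts with $e$ and then runs through an entire block. That block crosses all three turns $\{d_i,d_j\}$. Hence, for at least two values of $i$, there is a legal path starting with $e$ and ending with $\bar d_i$.

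A given legal edge path can therefore be extended backwards to start with some $d_j$, and forwards to end with some $\bar d_i$, where $i\ne j$. The result closes up to a legal circuit.
\end{proof}

\section{Legal maps from the attracting and repelling trees}\label{s:poles}

We keep Convention~\ref{c:power}. The goal of this section is the following.

\begin{thm}\label{t:stable}
There are neighborhoods $U_\pm$ of $[T_\pm]$ in $\uos$ such that every $\theta\in\out$ with $[\tG\theta]\in U_+$ and $[\tG\theta^{-1}]\in U_-$ is represented by a legal map.
\end{thm}

We will argue with sequences. If $[\tG\theta_i]$ converges to $[T_\pm]$, then there are $\veps_i>0$ such that the rescaled trees $\veps_i\tG\theta_i$ converge to $T_\pm$. Necessarily $\veps_i\to0$. Indeed, every nontrivial element has translation length at least $\veps_i$ in $\veps_i\tG\theta_i$, whereas by (F5) there are nontrivial elements of arbitrarily small translation length in $T_\pm$.

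\subsection{Near the attracting tree}
The point here is that a tripod remains a tripod under perturbation.

\begin{lem}\label{l:forward}
If $[\tG\theta_i]\to[T_+]$, then for all large $i$ the element $\theta_i$ is represented by a map $f_i\colon\G\to\G$ that sends vertices to vertices and immerses every legal path.
\end{lem}

\begin{proof}
Write $T_i=\veps_i\tG\theta_i\to T_+$. Choose $0<\delta<1/2$ such that $g_\infty$ identifies the initial segments of length $\delta$ of the edges in each gate. For each gate $\gamma$ of $\tG$, choose equivariantly a point $z_\gamma$ at distance $\delta$ along one of its edges. Let $Z$ consist of these points and the vertices of $\tG$, and let $p_i\colon Z\to T_i$ approximate $g_\infty|_Z$ as in (F7). The edge lengths of $T_i$ tend to $0$, so we may assume that $p_i$ takes values in the vertices of $T_i$.

Let $v$ be a vertex of $\tG$. If $v$ has three gates, let $\tilde f_i(v)$ be the median of the three corresponding points $p_i(z_\gamma)$. If $v$ has two gates, let $\tilde f_i(v)$ be the median of the two points $p_i(z_\gamma)$ and $p_i(v)$. By (G4) there is no other case. Extend $\tilde f_i$ linearly over the edges. The resulting equivariant map $\tG\to T_i$ sends vertices to vertices, and it descends to a representative $f_i$ of $\theta_i$.

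For distinct gates $\gamma,\gamma'$ at $v$, the point $g_\infty(v)$ lies on $[g_\infty z_\gamma,g_\infty z_{\gamma'}]$. Hence the distance from $p_i(v)$ to $[p_iz_\gamma,p_iz_{\gamma'}]$ tends to $0$, and so $d(p_i(v),\tilde f_i(v))\to0$. For large $i$, the points $p_i(z_\gamma)$ are therefore different from the median $\tilde f_i(v)$, and they lie in pairwise distinct directions from it.

Let $[v,u]$ be an edge in the gate $\gamma$. The Gromov product of $\tilde f_i(u)$ and $p_i(z_\gamma)$ at $\tilde f_i(v)$ converges to that of $g_\infty(u)$ and $g_\infty(z_\gamma)$ at $g_\infty(v)$, which is $\delta$. So for large $i$ the image of $[v,u]$ is nontrivial and leaves $\tilde f_i(v)$ in the direction of $p_i(z_\gamma)$. There are finitely many orbits of edges, so for large $i$ the map $f_i$ collapses no edge and folds no legal turn.
\end{proof}

\subsection{Near the repelling tree}
We first record that a long circuit cannot be short in both $T_+$ and $T_-$. Statements of this kind are well known (compare \cite{BFH,LL}), and (G1) gives a quick proof.

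\begin{lem}\label{l:proper}
For each $D$, only finitely many conjugacy classes $c$ satisfy $\|c\|_{T_+}\le D$ and $\|c\|_{T_-}\le D$.
\end{lem}

\begin{proof}
Let $|c|$ denote length in $\G$. Take an irreducible train track representative of $\vphi^{-1}$, and let $|c|'$ and $\iota'(c)$ denote the length and the number of illegal turns of $c$ with respect to it. We write $\lesssim$ for inequality up to a multiplicative constant that is independent of $c$ and of the integer $k\ge1$ below. Thus $|c|\lesssim|c|'\lesssim|c|$.

By (F5) and (F6), the map $g_\infty$ preserves length along legal segments and loses at most $2\vol(\G)$ at each illegal turn. This and the same observation for $\vphi^{-1}$ give
\[
|c|\lesssim\|c\|_{T_+}+\iota(c)\qquad\text{and}\qquad |c|\lesssim\|c\|_{T_-}+\iota'(c).
\]
Since $\vphi^{-1}$ does not increase $\iota'$, the first inequality yields
\[
\iota'(c)\le\iota'(\vphi^kc)\lesssim|\vphi^kc|\lesssim\lambda^k\|c\|_{T_+}+\iota(\vphi^kc).
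\]
Cut $c$ into at most $|c|/k+1$ paths with at most $k$ edges each. By (G1), the map $g^k_\#$ makes each of them legal, so $\iota(\vphi^kc)\le|c|/k+1$. Altogether,
\[
|c|\lesssim\|c\|_{T_-}+\lambda^k\|c\|_{T_+}+1+|c|/k.
\]
Fixing $k$ large enough to absorb the last term, we obtain a bound on $|c|$ in terms of $D$.
\end{proof}

\begin{lem}\label{l:backward}
If $[\tG\theta_i^{-1}]\to[T_-]$ and $c$ is a nontrivial conjugacy class, then the circuit $\theta_i(c)$ in $\G$ is legal for all large $i$.
\end{lem}

\begin{proof}
We begin with constants that do not depend on the sequence. Fix an equivariant map $q\colon\tG\to T_-$ that is linear on edges, and fix $B>\max\{1,\Lip(q)\}\vol(\G)$. By Lemma~\ref{l:proper}, there is $m\ge1$ such that every circuit with at least $m$ edges has translation length greater than $3B$ in $T_+$ or in $T_-$. Put $R=2Em+1$, where $E$ is the number of edges of $\G$.

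Let $a_i\in F_r$ represent $\theta_i(c)$, and let $A_i\subset\tG$ be its axis. Call a segment of $\tG$ \emph{null} if $g_\infty$ identifies its endpoints.

\smallskip
\noindent\textbf{Step 1.} \emph{For large $i$, no null segment of $A_i$ contains $R$ full edges.}

Write $S_i=\veps_i\tG\theta_i^{-1}\to T_-$, and note that $\|a_i\|_{S_i}=\veps_i\|c\|_{\tG}\to0$. Applying (F7) to the vertices of $\tG$ gives equivariant maps $q_i\colon\tG\to S_i$, linear on edges, with $\Lip(q_i)\to\Lip(q)$. Take $i$ so large that:
\begin{itemize}
\item $\Lip(q_i)\vol(\G)\le B$ and $(R+1)\|a_i\|_{S_i}\le B$;
\item each of the finitely many circuits with between $m$ and $R$ edges has translation length greater than $3B$ in $T_+$ or in $S_i$.
\end{itemize}

Suppose that an edge path $J$ with $R$ edges lies in a null segment of $A_i$. By (F6), the set $g_\infty(J)$ has diameter at most $2B$. The $a_i$-invariant subtree $q_i(A_i)$ contains the axis of $a_i$ in $S_i$, so some $y\in A_i$ is mapped to that axis. After translating $y$ by a power of $a_i$, we have $J\subseteq[y,a_i^{R+1}y]$. By (F6) again, $q_i(J)$ has diameter at most $(R+1)\|a_i\|_{S_i}+2B\le3B$.

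Among the edges of $J$ in positions $1,m+1,\dots,2Em+1$, two project to the same oriented edge of $\G$. So $J$ contains a segment $[x,wx]$, with $w\in F_r$, that projects to a circuit with between $m$ and $R$ edges. The two diameter bounds give $\|w\|_{T_+}\le2B$ and $\|w\|_{S_i}\le3B$, a contradiction.

\smallskip
\noindent\textbf{Step 2.} \emph{For such $i$, the circuit $\vphi^R\theta_i(c)$ is legal.}

This circuit lifts to the line $A'$ obtained by tightening $\tilde g^R(A_i)$. Let $v$ be a vertex of $A'$, and let $x$ and $x'$ be the first and last points of $A_i$ that $\tilde g^R$ sends to $v$. The segment $[x,x']$ is null by (F5). By Step~1, it lies in the interior of an edge path $\sigma\subset A_i$ with at most $R+1$ edges.

The images of the two rays of $A_i\setminus[x,x']$ avoid $v$ and run out to the two ends of $A'$. Each of these rays contains an endpoint of $\sigma$. Hence $\tilde g^R_\#(\sigma)$ passes through $v$ and makes the same turn there as $A'$. Since $\iota(\sigma)\le R$, this turn is legal by (G1).

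\smallskip
Finally, the sequence $\vphi^{-R}\theta_i$ also satisfies the hypothesis of the lemma, because $\vphi^R$ fixes $[T_-]$. As $R$ does not depend on the sequence, Step~2 applies to it and shows that $\theta_i(c)$ is legal for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
If the theorem fails, there is a sequence $\theta_i$ with $[\tG\theta_i]\to[T_+]$ and $[\tG\theta_i^{-1}]\to[T_-]$, no term of which is represented by a legal map. By Lemma~\ref{l:circuit}, there are legal circuits $c_1,\dots,c_k$ that together cross every edge and every legal turn. For large $i$, the map $f_i$ of Lemma~\ref{l:forward} immerses each $c_j$, so $f_i(c_j)$ is the circuit $\theta_i(c_j)$, with no tightening. By Lemma~\ref{l:backward}, these circuits are legal for large $i$. Then $f_i$ sends edges to legal paths and legal turns to legal turns. So it is a legal map, a contradiction.
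\end{proof}

\section{Triangularity of random outer automorphisms}

\begin{proof}[Proof of Theorem A]
Suppose that $\vphi\in\smgp$. Replace $\vphi$ by the positive power fixed in Convention~\ref{c:power}, which lies in $\smgp$ and has the same number of triangles.

Let $P=\{[T_+],[T_-]\}$. The setwise stabilizer of $P$ is virtually cyclic by (F4), so some $\psi\in\mathrm{supp}(\mu)$ satisfies $P\psi\ne P$. In fact $P\psi\cap P=\emptyset$. Otherwise $\vphi$ and $\psi^{-1}\vphi\psi$ would lie in the virtually cyclic stabilizer of a common pole. They would then share a nontrivial power, and their sets of poles $P$ and $P\psi$ would coincide.

Apply Proposition~\ref{p:walk} with $X=\uos$, with $o=[\tG]$, and with the neighborhoods $U_\pm$ of Theorem~\ref{t:stable}. With probability tending to $1$, the element $w_n$ is conjugate to $\vphi\theta$ for some $\theta$ that is represented by a legal map. Proposition~\ref{p:triangular} now gives (1).

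Part (2) is part (1) for the reflected measure $\check\mu(s)=\mu(s^{-1})$, because $w_n^{-1}$ has distribution $\check\mu^{*n}$.
\end{proof}

\begin{proof}[Proof of Corollary B]
A triangular element is ageometric, so its attracting tree is nongeometric. The valencies of the branch points of this tree are the numbers of vertices in the components of the ideal Whitehead graph \cite[Lemmas 2.16 and 3.4]{HM}, so they all equal $3$. The repelling tree of $w_n$ is the attracting tree of $w_n^{-1}$. Both statements therefore follow from Theorem~A.
\end{proof}

\section{The position of the inverse}

We finish with the example promised in the introduction. It plays no role in the proof of Theorem~A.

\begin{proof}[Proof of Proposition C]
\emph{A principal element.} We use the single-fold map of Andrew, Hillen, Lyman, and Pfaff \cite{AHLP}, and verify the properties that we need. Let $\G$ have vertices $v_1,v_2,v_3$ and edges $a\colon v_1\to v_2$, $b\colon v_3\to v_2$, $c\colon v_2\to v_3$, and $d,e\colon v_3\to v_1$. Define
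\[
g\colon\quad a\mapsto\bar b,\qquad b\mapsto\bar d,\qquad c\mapsto e,\qquad d\mapsto\bar e\bar c,\qquad e\mapsto a.
\]
In the basis $x=eac$, $y=bc$, $z=d\bar e$, this map represents
\[
\vphi\colon\quad x\mapsto xy^{-1},\qquad y\mapsto z^{-1},\qquad z\mapsto x^{-1}.
\]
The map $Dg$ permutes $(a,\bar b,d,\bar e,\bar a,b,\bar d,c,e)$ cyclically and sends $\bar c$ to $\bar e$. So $\{\bar c,d\}$ is the only illegal turn between distinct directions. The taken turns are $\{e,\bar c\}$ and the nine turns between periodic directions. Thus $g$ is a train track map with connected local Whitehead graphs, and its three stable Whitehead graphs are triangles. Its transition matrix is irreducible with cycles of lengths $4$ and $5$, hence primitive.

If $g$ had a PNP, it would have one with exactly one illegal turn \cite[Lemma 3.4]{BH}. This would extend to a fork all of whose successors are illegal. Up to order, any such fork projects to $(\bar c\alpha,d\beta)$, and its successor is another such fork $(\bar c\alpha',d\beta')$. Since $g(\alpha)$ cannot begin with $\bar c$, we have
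\[
g(\alpha)=d\beta'\qquad\text{and}\qquad g(\beta)=\alpha'.
\]
Using these equations alternately, for all such forks at once, we find that
\[
\alpha=\bar b\cdots,\quad \beta=a\cdots,\quad \alpha=\bar be\cdots,\quad \beta=ac\cdots,\quad \alpha=\bar be\bar d\cdots,\quad \beta=acb\cdots.
\]
But then $g(\alpha)=dace\cdots$, while $d\beta'=dacb\cdots$. So there is no PNP. By (F3) and (F2), both $\vphi$ and $\vphi^2$ are principal.

\smallskip
\emph{The measure.} We have $\vphi^2\colon x\mapsto xy^{-1}z,\ y\mapsto x,\ z\mapsto yx^{-1}$. Its inverse is the positive automorphism
\[
\sigma\colon\quad x\mapsto y,\qquad y\mapsto zy,\qquad z\mapsto zx.
\]
Let $\sigma'$ be the conjugate of $\sigma$ by the transposition of $x$ and $y$, and let $\mu$ be uniform on $\{\sigma,\sigma'\}$. The abelianizations of $\sigma$ and $\sigma'$ are primitive nonnegative matrices, so no positive power of one is a negative power of the other. No two positive powers agree either, since the eigenmetric on the rose makes $y$ longer than $x$ for $\sigma$ and shorter than $x$ for $\sigma'$. Fully irreducibles act on $\FF$ as WPD loxodromics \cite{BF2}, so two of them with no common nontrivial power are independent. Hence $\mu$ is nonelementary.

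\smallskip
\emph{No triangular elements.} Suppose that $\omega\in\smgp$ is triangular. Iterating the three directions of a triangle in $IW(\omega)$ gives three points of $\partial F_3$ that are pairwise joined by leaves of the attracting lamination of $\omega$. This lamination can be computed from any irreducible train track representative \cite{BFH}. Since $\omega$ is a positive automorphism, we may use the rose, where every leaf reads as a positive word in one of its two orientations.

Consider the tripod spanned by the three points in the Cayley tree. Of any two of the three edges at its center, one must be incoming and the other outgoing. This is impossible.
\end{proof}

\end{document}
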